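# The Ablowitz–Ladik system on a finite set of integers: classification of the linearizable boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified transform represents solutions of the Ablowitz–Ladik system on a finite set of integers by a Riemann–Hilbert problem that contains two unknown boundary values. We determine exactly when these values can be eliminated. Among Dirichlet and Robin conditions with arbitrary time-dependent data, the solution depends meromorphically on the initial data in just two cases at each end: a constant homogeneous Robin condition, or, for the defocusing equation, the Dirichlet datum $e^{i\theta-2it}$. In these cases we solve the problem for all initial data by a Riemann–Hilbert problem on the unit circle, with an elementary jump matrix built from the initial data. In every other case the unknown boundary values are not even algebraic over the meromorphic functions of the initial data. We also treat all polynomial one-site boundary conditions with analytic coefficients. Outside the same list, almost every solution fails to be meromorphic in time.

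## 1. Introduction

The unified transform of Fokas [1] reduces an initial-boundary value problem for an integrable equation to a Riemann–Hilbert (RH) problem. In general the jump matrix involves boundary values that are not prescribed, and these must be found from nonlinear equations [2, 3]. Boundary conditions for which this step can be avoided are called linearizable. The method was carried over to half-infinite lattices by Biondini and Hwang [4] and by Xia and Fokas [5], and to finite lattices by Xia [6].

We consider the Ablowitz–Ladik system
$$
i\frac{dq_n}{dt}+q_{n+1}-2q_n+q_{n-1}-\nu|q_n|^2(q_{n+1}+q_{n-1})=0,\qquad \nu=\pm1,\quad 0\le n\le N-1,\tag{1.1}
$$
with $N\ge2$ and the boundary conditions
$$
q_{-1}=\alpha_-(t)q_0+g_{-1}(t),\qquad q_N=\alpha_+(t)q_{N-1}+g_N(t).\tag{1.2}
$$
The coefficients belong to $C^1[0,T]$, and $\alpha_\pm$ are real.

The main theorem of [6] concerns $\alpha_\pm=0$. It gives an RH representation provided that $q_0(t)$ and $q_{N-1}(t)$ are supplied and satisfy a global relation. These values are eliminated there only for $g_{-1}=g_N=0$, by setting $T=\infty$ and solving a quadratic equation whose root is not selected.

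We call the boundary conditions *special* if each end is of one of the following types:

* **(I)** $\alpha_\pm$ is a real constant and the corresponding $g$ is zero;
* **(II)** $\nu=1$, $\alpha_\pm=0$, and the corresponding $g$ equals $e^{i\theta-2it}$ with a real constant $\theta$.

Both types are known to be integrable. Type (I) comes from Sklyanin's construction [7] and was studied by Biondini and Bui [8] and by Caudrelier and Crampé [9]. Type (II) at both ends is the finite system of Nenciu [10] and Killip and Nenciu [11].

Existing classifications start from a reflection matrix [7, 9] or a higher symmetry [12]. They do not show that the remaining problems cannot be linearized by other means. Antonopoulou and Kamvissis [13] have recently asked for comprehensive sets of integrable and nonintegrable boundary conditions. We obtain such sets for (1.1), in two precise senses. The analysis has three steps.

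*Step 1. An RH problem without unknown boundary values.* For all special conditions we express the solution through an RH problem on the unit circle (Theorem 1). Its jump is the exponential of an explicit Laurent polynomial matrix. No global relation, genericity assumption or choice of branch is needed. We use the factorization method of Reyman and Semenov-Tian-Shansky [14], which Schrader [15] adapted to reflection monodromy matrices. An RH problem determined by the initial data was found for the periodic nonlinear Schrödinger equation in [16].

*Step 2. Impossibility of elimination for all other data.* A linear scheme produces functions that are meromorphic in the initial data. We prove that, within (1.2), only special conditions have this property, even if algebraic branching is allowed (Theorem 2). In this sense the nonlinear step of [6] cannot be removed for any other Dirichlet data, however small.

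*Step 3. Nonlinear boundary conditions.* We let $q_{-1}$ be any polynomial in $q_0,\bar q_0$ with analytic time-dependent coefficients, and likewise at the right end. Either the conditions are special and all solutions are meromorphic in $t$, or almost no solution is (Theorem 3).

Steps 2 and 3 follow the idea of Kowalevski and Painlevé of examining complex singularities. See [17] for its use in classifying Toda systems, and [18] for Laurent solutions of a flow in the Ablowitz–Ladik hierarchy.

Sections 2–4 carry out the three steps, and section 5 discusses their scope.

## 2. A Riemann–Hilbert formulation in terms of the initial data

### 2.1 A Lax pair

Put $u_n=e^{2it}q_n$, $v_n=\nu\bar u_n$ and $\rho_n=1-u_nv_n$. Then (1.1) becomes
$$
u_n'=i\rho_n(u_{n+1}+u_{n-1}),\qquad v_n'=-i\rho_n(v_{n+1}+v_{n-1}).\tag{2.1}
$$
The left boundary condition becomes
$$
u_{-1}=\alpha_-u_0+g,\qquad v_{-1}=\alpha_-v_0+\tilde g,\qquad g=e^{2it}g_{-1},\quad \tilde g=\nu\bar g,
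$$
and the right one is analogous. We study this system for all $x=(u_n,v_n)_{n=0}^{N-1}\in\mathbb C^{2N}$, and call $x$ *physical* if $v_n=\nu\bar u_n$ for all $n$. From (2.1),
$$
\rho_n'=(\eta_{n+1}-\eta_n)\rho_n,\qquad \eta_n=i(u_{n-1}v_n-u_nv_{n-1}).\tag{2.2}
$$
In particular, a site with $\rho_n=0$ stays at rest.

At a left end of type (II), $g$ is constant and $g\tilde g=1$. We may therefore adjoin the site $-1$, with initial value $(g,\tilde g)$, and impose $u_{-2}=v_{-2}=0$. The same applies on the right. After enlarging and renumbering the lattice, **we assume in this section that both ends are of type (I).**

Direct multiplication shows that (2.1) is equivalent to $L_n'=V_{n+1}L_n-L_nV_n$, where
$$
L_n=\begin{pmatrix}z&u_n\\ v_n&z^{-1}\end{pmatrix},\qquad
V_n=i\begin{pmatrix}z^2-u_nv_{n-1}&zu_n-z^{-1}u_{n-1}\\ zv_{n-1}-z^{-1}v_n&u_{n-1}v_n-z^{-2}\end{pmatrix}.
$$

### 2.2 The spectral functions

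For a $2\times2$ matrix $A(z)$, let $\tilde A(z)$ be the adjugate of $A(1/z)$. This operation is linear and involutive, and it reverses products. The matrix $\tilde L_n$ is $L_n$ with the signs of $u_n,v_n$ changed. Define
$$
K_\pm=\operatorname{diag}(z-\alpha_\pm z^{-1},\ z^{-1}-\alpha_\pm z)=\tilde K_\pm,
$$
$$
P_n=L_{n-1}\cdots L_0K_-\tilde L_0\cdots\tilde L_{n-1},\qquad
Q_n=\tilde L_n\cdots\tilde L_{N-1}K_+L_{N-1}\cdots L_n .
$$
The product $S_n=P_nQ_n$ is Sklyanin's double-row monodromy matrix based at $n$.

Since $\tilde P_n=P_n$ and $\tilde Q_n=Q_n$, the trace of $S_n$ is invariant under $z\mapsto1/z$. Let $h$ be its common coefficient of $z^{2N}$ and $z^{-2N}$. Explicitly,
$$
h=\sum_{n=0}^{N-2}(u_{n+1}v_n+u_nv_{n+1})-\alpha_-\rho_0-\alpha_+\rho_{N-1}.
$$
Set
$$
X_n^\infty=i(z^{-2N}-hz^{-2N-2})S_n,\qquad X_n^0=-i(z^{2N}-hz^{2N+2})S_n .
$$

**Lemma 1.** *We have $S_n'=[V_n,S_n]$, so $h$ is conserved. Moreover,*
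$$
z^{-2N-2}S_n=\begin{pmatrix}1&u_n/z\\ v_{n-1}/z&0\end{pmatrix}+O(z^{-2}),\qquad z\to\infty,\tag{2.3}
$$
$$
V_n-X_n^\infty=\operatorname{diag}(0,\eta_n)+O(z^{-1})\ \text{ at }\infty,\qquad
V_n-X_n^0=\operatorname{diag}(\eta_n,0)+O(z)\ \text{ at }0.\tag{2.4}
$$

**Proof.** Substituting the boundary conditions gives
$$
V_0K_-+K_-\tilde V_0=0,\qquad \tilde V_NK_++K_+V_N=0.
$$
Also $\tilde L_n'=\tilde L_n\tilde V_{n+1}-\tilde V_n\tilde L_n$. Induction from the two ends yields
$$
P_n'=V_nP_n+P_n\tilde V_n,\qquad Q_n'=-\tilde V_nQ_n-Q_nV_n .
$$
Hence $S_n'=[V_n,S_n]$.

Divide each of the $2N+2$ factors of $S_n$ by $z$. As $z\to\infty$, each quotient tends to $\Pi=\operatorname{diag}(1,0)$ or to $\operatorname{diag}(1,-\alpha_\pm)$. Its diagonal entries are even in $z$ and its off-diagonal entries are odd. Therefore
$$
z^{-2N-2}S_n=\Pi+C_1z^{-1}+C_2z^{-2}+O(z^{-3}),
$$
with $C_1$ off-diagonal and $C_2$ diagonal.

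Insert this expansion in the Lax equation. The terms of order $z$ give $C_1^{12}=u_n$ and $C_1^{21}=v_{n-1}$, which is (2.3). Since $\det S_n=O(z^4)$, the determinant of the expansion has no $z^{-2}$ term. Thus $C_2^{22}=u_nv_{n-1}$, and $C_2^{11}=h-u_nv_{n-1}$. This proves the first formula in (2.4).

Now replace $z$ by $1/z$, interchange $u$ and $v$, and conjugate by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This operation fixes $S_n$ and $h$, and sends $V_n,X_n^\infty,\eta_n$ to $-V_n,-X_n^0,-\eta_n$. The second formula follows. ∎

### 2.3 The eigenfunctions

Fix $n$, and define $\mu_0(t,z)$ and $\mu_\infty(t,z)$ by
$$
\mu_\bullet'=(V_n-X_n^\bullet)\mu_\bullet,\qquad \mu_\bullet(0,z)=I,\qquad \bullet\in\{0,\infty\}.
$$
Both are invertible. By (2.4), $\mu_0$ is entire in $z$, $\mu_\infty$ is entire in $1/z$, and
$$
\mu_0(t,0)=\operatorname{diag}(\chi,1),\qquad \mu_\infty(t,\infty)=\operatorname{diag}(1,\chi),\qquad \chi=\exp\int_0^t\eta_n\,dt'.\tag{2.5}
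$$
Let $\Psi'=V_n\Psi$ and $\Psi(0)=I$. Lemma 1 gives $S_n(t)\Psi=\Psi S_n(0)$. Consequently
$$
\mu_\bullet=\Psi e^{-tX_n^\bullet(0)},\qquad S_n(t)=\mu_\infty S_n(0)\mu_\infty^{-1}.\tag{2.6}
$$
Thus $\mu_0=\mu_\infty J_n$, where
$$
J_n(t,z)=\exp\Big\{it\big[z^{2N}+z^{-2N}-h(z^{2N+2}+z^{-2N-2})\big]\,S_n(z)\big|_{t=0}\Big\}.\tag{2.7}
$$
The exponent is a polynomial in the initial data.

### 2.4 A Riemann–Hilbert problem

**Theorem 1.** *Let $x\in\mathbb C^{2N}$ be any initial datum, let $t$ lie in the interval of existence of its solution, and let $0\le n\le N-1$. There is a unique $2\times2$ matrix $M(z)$ such that:*

* *$M$ is holomorphic for $|z|\ne1$ and continuous up to the circle from each side;*
* *$M_{\rm in}=M_{\rm out}J_n(t,z)$ on $|z|=1$;*
* *$M(z)\to I$ as $z\to\infty$.*

*The solution is given by*
$$
u_n(t)=M^{22}(0)\Big(u_n(0)-\lim_{z\to\infty}zM^{12}(z)\Big).\tag{2.8}
$$
*There are entire functions $f_n,D_n$ of $(t,x)$, with $D_n(0,x)=1$, such that $D_n^2u_n=f_n$. For physical data the interval of existence is $\mathbb R$ if $\nu=-1$, or if $\nu=1$ and all $|q_n(0)|\le1$.*

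**Proof.** Put $M=\operatorname{diag}(1,\chi^{-1})\mu_0$ inside the circle and $M=\operatorname{diag}(1,\chi^{-1})\mu_\infty$ outside. This is an invertible solution of the RH problem. If $\hat M$ is another solution, then $\hat MM^{-1}$ is entire and tends to $I$, so $\hat M=M$.

By (2.5), $M^{22}(0)=\chi^{-1}$. Insert (2.3) in the second identity of (2.6). The $(1,2)$ entry at order $z^{-1}$ is (2.8).

*Proof of meromorphy.* Let $\mathcal P_-$ be the projection onto negative powers of $z$ in $L^2$ of the circle, and let $\mathcal P_+=1-\mathcal P_-$. The function $\varphi=M_{\rm out}-I$ lies in the range of $\mathcal P_-$ and satisfies $\mathcal P_-(\varphi J_n)=-\mathcal P_-J_n$. Multiply on the right by $J_n^{-1}$ and apply $\mathcal P_-$:
$$
(1-\mathcal K)\varphi=-\mathcal P_-\big((\mathcal P_-J_n)J_n^{-1}\big),\qquad
\mathcal K\varphi=\mathcal P_-\big(\mathcal P_+(\varphi J_n)J_n^{-1}\big).
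$$
The operator $\mathcal K$ is a product of two Hilbert–Schmidt Hankel operators, each entire in $(t,x)$. It vanishes at $t=0$.

Let $D_n=\det(1-\mathcal K)$, which is Widom's determinant [19]. By Fredholm theory, $D_n$ and $D_n(1-\mathcal K)^{-1}$ are entire. Hence $D_n\varphi$ is the restriction of an entire function of $(t,x)$. The limit in (2.8) is a Fourier coefficient of $\varphi$, and $M(0)$ is the mean of $(I+\varphi)J_n$. So $D_n^2u_n$ is also the restriction of an entire function.

*Proof of global existence.* If $\nu=1$, then (2.2) preserves the inequalities $\rho_n\ge0$. If $\nu=-1$, then $\rho_n\ge1$, and $\prod\rho_n$ is conserved because $\eta_0=\eta_N=0$. In both cases the solution is bounded. ∎

## 3. Obstructions to the elimination of the unknown boundary values

We return to the general conditions (1.2). For $0\le s<t\le T$, consider the open set of data $x\in\mathbb C^{2N}$ at time $s$ whose solutions exist on $[s,t]$. It contains any given ball once $t-s$ is small. Let $\Omega_{s,t}$ be its component containing $0$. The solution at time $t$ is a holomorphic function of $x\in\Omega_{s,t}$, and it is determined by its values on small physical data.

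**Definition 1.** A meromorphic function $f$ on $\Omega_{s,t}$ is *algebroid* if $\sum_{k=0}^m\psi_kf^k=0$ for some entire functions $\psi_k$ on $\mathbb C^{2N}$, not all zero.

These are the functions algebraic over the field of meromorphic functions on $\mathbb C^{2N}$. They therefore form a field closed under partial differentiation.

**Theorem 2.** *For the boundary conditions (1.2), the following are equivalent.*

*(a) They are special.*

*(b) Whenever $t-s$ is sufficiently small, the unknown boundary values $u_0(t)$ and $u_{N-1}(t)$ extend to meromorphic functions of $x\in\mathbb C^{2N}$.*

*(c) Whenever $t-s$ is sufficiently small, they are algebroid.*

For special conditions the system (2.1) is autonomous, so Theorem 1 shows that (a) implies (b). Clearly (b) implies (c). To prove that (c) implies (a), we construct complex solutions that almost blow up at a prescribed real time.

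### 3.1 A reduced system

Fix $c\ne0$. Take $(u_1,v_1)=(c,1/c)$, and $u_n=v_n=1$ for $2\le n\le N-1$. These sites stay at rest. With $\alpha=\alpha_-$, the pair $(u,v)=(u_0,v_0)$ satisfies
$$
u'=i(1-uv)(a+\alpha u),\qquad v'=-i(1-uv)(b+\alpha v),\qquad a=c+g,\quad b=c^{-1}+\tilde g .
$$
Introduce
$$
\zeta=\frac1u,\qquad E=\alpha uv+bu+av,\qquad\text{so that}\quad v=\frac{E\zeta-b}{\alpha+a\zeta}.\tag{3.1}
$$
Then $E'=\alpha'uv+b'u+a'v$, and the system becomes
$$
\zeta'=-i\big(b+(\alpha-E)\zeta+a\zeta^2\big),\qquad
E'=\Lambda E+\frac{b'-b\Lambda}{\zeta},\qquad
\Lambda=\frac{\alpha'+a'\zeta}{\alpha+a\zeta}.\tag{3.2}
$$

Call $(t_0,c)$ *regular* if $0<t_0<T$, $a(t_0)b(t_0)\ne0$, and either $\alpha(t_0)\ne0$ or $\alpha\equiv0$ near $t_0$. Then $\Lambda$ is continuous near $(t,\zeta)=(t_0,0)$ and holomorphic in $\zeta$. The change of variables (3.1) is invertible there for $\zeta\ne0$. Put
$$
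b_0=b(t_0),\qquad \ell=\frac{b'(t_0)-b_0\Lambda(t_0,0)}{ib_0}.
$$

**Lemma 2.** *Let $(t_0,c)$ be regular and let $s<t_0$ be sufficiently close to $t_0$. For all small $\varepsilon>0$, system (3.2) has a solution on $[s,t_0]$ with $E(s)=0$ and $\zeta(t_0)=ib_0\varepsilon$, whose datum $x_\varepsilon$ at time $s$ lies in $\Omega_{s,t_0}$. With $d=t_0-t+\varepsilon$, it satisfies*
$$
\zeta=ib_0d\,(1+w),\qquad |w|\le\min\big(\tfrac12,\,Cd^{1/2}\big),\qquad E=(\ell+o(1))\log\frac1d\quad\text{as }d\to0,\tag{3.3}
$$
*uniformly in $\varepsilon$.*

**Proof.** Let $0<\varepsilon\le\varepsilon_0$ and $t_0-s\le\varepsilon_0$. The constants $C$ below do not depend on $\varepsilon$, $s$ or the small number $\varepsilon_0$.

Given $w\in C[s,t_0]$ with $\|w\|_\infty\le\frac12$, put $\zeta=ib_0d(1+w)$ and
$$
E(t)=\int_s^t\exp\Big(\int_{t'}^t\Lambda\Big)\,\frac{b'-b\Lambda}{\zeta}(t')\,dt'.\tag{3.4}
$$
Both $|E(t)|$ and its Lipschitz constant with respect to $w$ are at most $C\log(1/d(t))$. The first equation in (3.2), with the condition at $t_0$, is equivalent to
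$$
w(t)=\frac1{b_0d(t)}\int_t^{t_0}\big(b-b_0+(\alpha-E)\zeta+a\zeta^2\big)\,dt'.
$$
The interval of integration has length at most $d(t)$, and $d(t')\le d(t)$ on it. So the right side and its Lipschitz constant are both at most $Cd(t)^{1/2}$.

For a fixed small $\varepsilon_0$ we therefore have a uniform contraction. Its fixed point depends continuously on $\varepsilon\in(0,\varepsilon_0]$. The integrand in (3.4) is $(\ell+o(1))/d(t')$ as $d(t')\to0$, which proves (3.3).

The point $x_{\varepsilon_0}$ stays bounded as $s\to t_0$. It therefore belongs to $\Omega_{s,t_0}$ when $s$ is close to $t_0$. By connectedness, so does the whole curve $x_\varepsilon$. ∎

Since $|\zeta(s)|\ge|b_0|(t_0-s)/2$, the points $x_\varepsilon$ converge to some $x_*\in\mathbb C^{2N}$ along a sequence $\varepsilon\to0$. Below, $\asymp$ means that the ratio of the two sides stays between positive constants.

**Lemma 3.** *Suppose that $u_0(t_0)$ is algebroid. Let $f$ be holomorphic and algebroid on $\Omega_{s,t_0}$, with $f(x_\varepsilon)\neq0$ for small $\varepsilon$. Then $|f(x_\varepsilon)|\asymp\varepsilon^r$ along a subsequence, for some $r\in\mathbb Q$.*

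**Proof.** The points $x_\varepsilon$ lie on the smooth complex curve given by $E(s)=0$ and the fixed values at the sites $n\ge1$. Choose holomorphic coordinates $(\xi,y)\in\mathbb C\times\mathbb C^{2N-1}$ centred at $x_*$ in which this curve is $y=0$. Write $x_\varepsilon=(\xi_\varepsilon,0)$. The numbers $\xi_\varepsilon$ tend to zero, and they are distinct because $\zeta(t_0)=ib_0\varepsilon$.

Expand the coefficients in Definition 1 as $\psi_k=\sum_\gamma\psi_{k,\gamma}(\xi)y^\gamma$. Choose $\gamma$ of least degree such that some $\psi_{k,\gamma}\not\equiv0$. Taking the coefficient of $y^\gamma$ in the equation for $f$ at $x_\varepsilon$ gives
$$
\sum_k\psi_{k,\gamma}(\xi_\varepsilon)f(x_\varepsilon)^k=0 .
$$
By Puiseux's theorem, $|f(x_\varepsilon)|\asymp|\xi_\varepsilon|^{r_1}$ along a subsequence, with $r_1\in\mathbb Q$. Apply the same argument to $u_0(t_0)$, whose value at $x_\varepsilon$ is $1/(ib_0\varepsilon)$. Along a further subsequence we get $\varepsilon\asymp|\xi_\varepsilon|^{r_2}$, with $r_2$ positive and rational. Take $r=r_1/r_2$. ∎

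### 3.2 Proof that (c) implies (a)

The involution $(u_n,v_n)\mapsto(\nu\bar v_n,\nu\bar u_n)$ commutes with the flow. Hence $v_0(t)$ is algebroid together with $u_0(t)$.

*Proof that $\alpha$ and $g$ are constant.* Let $(t_0,c)$ be regular. The function $E(t_0)$ is a polynomial in $u_0(t_0),v_0(t_0)$, so it is algebroid. If $\ell\ne0$, its modulus at $x_\varepsilon$ is comparable to $\log(1/\varepsilon)$, contrary to Lemma 3. Thus $\ell=0$ at every regular pair.

At a time where $\alpha\ne0$, this says that
$$
\alpha\tilde g'=\alpha'(c^{-1}+\tilde g)
$$
for all but finitely many $c$. Hence $\alpha'=\tilde g'=0$ there. It follows that $(\alpha^2)'\equiv0$, so $\alpha$ is constant. If this constant is nonzero, $g$ is constant too. If $\alpha\equiv0$, the condition $\ell=0$ reads
$$
\tilde g'(c+g)=g'(c^{-1}+\tilde g)\tag{3.5}
$$
for all but finitely many $c$, and again $g'=0$. The reflection $n\mapsto N-1-n$ gives the same conclusions at the right end.

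*Proof that the constants are of type (I) or (II).* The system is now autonomous. The time derivative of its flow is therefore obtained by applying a polynomial vector field in $x$. So $u_0'(t_0)$ and $v_0'(t_0)$ are algebroid. By (2.1) with $n=0$, so are $u_1(t_0)$ and $v_1(t_0)$. Hence
$$
Y=\frac{\rho_1(t_0)}{\rho_1(s)}=\exp\int_s^{t_0}(\eta_2-\eta_1)\,dt
$$
is algebroid. The second expression shows that it is holomorphic and nonzero on all of $\Omega_{s,t_0}$.

Along the solutions of Lemma 2, $\eta_2$ is constant, $-\eta_1=i(cv-u/c)$, and $E\equiv0$. By (3.1), $v$ is bounded if $\alpha\ne0$, and $v=-bu/a$ if $\alpha=0$. Thus (3.3) gives
$$
i\Big(cv-\frac uc\Big)=-\frac{\kappa(c)}d+O(d^{-1/2}),\qquad
\kappa(c)=\begin{cases}\dfrac1{1+c\tilde g},&\alpha\ne0,\\[2ex] \dfrac1{1+c\tilde g}+\dfrac c{c+g},&\alpha=0.\end{cases}\tag{3.6}
$$
Consequently $|Y(x_\varepsilon)|\asymp\varepsilon^{\operatorname{Re}\kappa(c)}$. By Lemma 3, $\operatorname{Re}\kappa(c)$ is rational for all but finitely many $c$. By the open mapping theorem, $\kappa$ is constant.

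If $\alpha\ne0$, this forces $g=0$. If $\alpha=0$ and $g\ne0$, the pole at $c=-g$ must cancel. This requires $g\tilde g=\nu|g|^2=1$, which is type (II). The right end is treated by reflection. ∎

### 3.3 Linear schemes

**Corollary 1.** *Suppose that (1.2) is not special. Then there are arbitrarily short intervals $[s,t]$ on which $u_0(t)$ and $u_{N-1}(t)$ cannot both be obtained, even for small physical data, by the following procedure.*

1. *Solve a linear equation $\mathcal A(x)\varphi=\mathcal B(x)$. Here $\mathcal A$ and $\mathcal B$ are entire in $x$, and $\mathcal A(x)$ is a Fredholm operator that is invertible for at least one $x$.*
2. *Take an algebraic function of $x$ and of finitely many bounded linear functionals of $\varphi$.*

*The procedure may depend on $s$, $t$ and the boundary data in any way.*

**Proof.** By the analytic Fredholm theorem, $\mathcal A(x)^{-1}$ is meromorphic on $\mathbb C^{2N}$. The output is therefore algebroid, and Theorem 2 applies. ∎

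The proof of Theorem 1 gives a procedure of this kind for every special condition.

## 4. Nonlinear boundary conditions

We now replace (1.2) by
$$
u_{-1}=F(t,u_0,v_0),\qquad u_N=F_+(t,u_{N-1},v_{N-1}).\tag{4.1}
$$
Here $F$ and $F_+$ are arbitrary polynomials whose complex coefficients are real-analytic on $[0,T]$. Accordingly $v_{-1}=G(t,u_0,v_0)$, where $G(t,u,v)=\nu\overline{F(t,\nu\bar v,\nu\bar u)}$ for real $t$.

**Theorem 3.** *Let $\mathcal M\subset\mathbb C^N$ be the set of initial data $(q_n(0))$ for which all the functions $q_n(t)$, $0\le n\le N-1$, extend meromorphically to the complex $t$-plane. If the conditions (4.1) are special, then $\mathcal M=\mathbb C^N$. Otherwise $\mathcal M$ has Lebesgue measure zero.*

The first assertion follows from Theorem 1. For the rest of this section we assume that $\mathcal M$ is not a null set. By reflection, it suffices to prove that the left end is of type (I) or (II).

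### 4.1 From physical to complex solutions

The next lemma is an extension result in the spirit of the theorems of Hartogs and Rothstein. We use two classical facts.

*Hadamard's theorem* [20]. Let $f=\sum c_k(t-s)^k$ converge near $s$. Let $R_j$ be the radius of the largest disc about $s$ in which $f$ is meromorphic with at most $j$ poles, counted with multiplicity. Put $H_{m,k}=\det(c_{k+i+j})_{i,j=0}^{m-1}$. Then
$$
l_m:=\limsup_{k\to\infty}|H_{m,k}|^{1/(mk)}=(R_0\cdots R_{m-1})^{-1/m}.
$$
Thus $l_m$ is nonincreasing, and $f$ is meromorphic in $\mathbb C$ exactly when $l_m\to0$. In particular, $\mathcal M$ is a Borel set.

*The Remez inequality* [21], combined with Bernstein's growth estimate for polynomials. Let $\mathcal E$ be a subset of positive measure of a ball in $\mathbb R^p$, and let $x\in\mathbb C^p$. Every polynomial $P$ satisfies
$$
|P(x)|\le C^{\deg P}\sup_{\mathcal E}|P|,\tag{4.2}
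$$
where $C\ge1$ depends only on $x$, the ball and a positive lower bound for $|\mathcal E|$.

**Lemma 4.** *There is $\delta>0$ such that, for every $s\in[0,\delta)$ and every $x\in\mathbb C^{2N}$, the solution with datum $x$ at time $s$ extends meromorphically to $\mathbb C$.*

**Proof.** For all small $s$, the flow carries a fixed bounded part of $\mathcal M$ to a bounded set $\mathcal E_0$ of physical data with positive measure. The physical data form a real form $\mathbb R^{2N}$ of $\mathbb C^{2N}$. For data in $\mathcal E_0$, both $u_n(t)$ and $v_n(t)=\nu\overline{u_n(\bar t)}$ are meromorphic.

Fix one component of the solution, and let $\gamma$ be the degree of the vector field. The Taylor coefficient $c_k(x)$ is a polynomial of degree at most $1+k\gamma$. Hence $\deg H_{m,k}\le2\gamma mk$ for $k>2m$.

Let $\varepsilon>0$. Since $l_m\downarrow0$ on $\mathcal E_0$, there are $m$, $k_0$ and $\mathcal E\subset\mathcal E_0$ with $|\mathcal E|\ge|\mathcal E_0|/2$ such that $|H_{m,k}|\le\varepsilon^{mk}$ on $\mathcal E$ for all $k\ge k_0$. By (4.2), $l_m(x)\le C^{2\gamma}\varepsilon$, where $C$ does not depend on $\varepsilon$. Thus $l_m(x)\to0$. ∎

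Shrink $\delta$ so that all boundary coefficients are holomorphic in $|t|<\delta$. Putting the sites $n\ge1$ at rest as in section 3.1 gives
$$
u'=i(1-uv)(c+F),\qquad v'=-i(1-uv)(c^{-1}+G).\tag{4.3}
$$
For every $c\ne0$ and $s\in[0,\delta)$, this system has the following property.

**(L)** *If a solution continues holomorphically along a loop in $|t|<\delta$ based at $s$, then it returns to its initial value, and $\oint(cv-u/c)\,dt\in2\pi\mathbb Z$.*

The first claim follows from Lemma 4. For the second, perturb $v_1(s)$ slightly so that $\rho_1(s)\ne0$. The perturbed solution of the full system is holomorphic and single-valued along the loop, and $\rho_1$ has no zero there. By (2.2), $\oint(\eta_2-\eta_1)\,dt\in2\pi i\mathbb Z$. Now let the perturbation tend to zero. In the limit $\eta_2$ is holomorphic in the disc and $-\eta_1=i(cv-u/c)$.

### 4.2 Exclusion of nonlinear terms

**Lemma 5.** *Property (L) implies that $F=\alpha(t)u+g(t)$ with $\alpha$ real.*

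**Proof.** We use Painlevé's scaling method. We may assume that $F$ has degree $m\ge1$. Choose $s\in(0,\delta)$ at which this degree is attained. Write the parts of degree $m$ of $F$ and $G$ at time $s$ as
$$
\sum A_ju^{j+1}v^k,\qquad \sum B_ju^jv^{k+1},\qquad j+k=m-1,\quad j,k\ge-1.
$$
Here $A_j=0$ if $k=-1$, and $B_j=0$ if $j=-1$. The definition of $G$ gives $B_k=\nu^{m+1}\bar A_j$.

Fix the largest $j$ for which $(A,B)=(A_j,B_j)\ne(0,0)$. By the symmetry just noted, $j\ge k$, and hence $j\ge0$. Put
$$
\Delta=(j+1)A-(k+1)B,\qquad \omega=(m+2)(m-1)+j .
$$
For $\beta\ne0$ and large $\lambda$, substitute
$$
u=\lambda^{m+3}U,\quad v=\lambda^{m+2}W,\quad t=s+\lambda^{-2m-5-\omega}\tau,\quad c=\beta\lambda^{m+3+\omega}.
$$
The monomial $u^jv^k$ has weight $\omega$, and every other monomial of $F/u$ and $G/v$ at time $s$ has smaller weight. We take $s$ outside the discrete set where a coefficient of $F$ vanishes without vanishing identically, so that this also holds near $s$. As $\lambda\to\infty$, system (4.3) then converges locally uniformly to
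$$
\dot U=-iUW(\beta+Aw),\qquad \dot W=iBW^2w,\qquad w=U^{j+1}W^k,\tag{4.4}
$$
and $(cv-u/c)\,dt$ converges to $\beta W\,d\tau$.

By continuous dependence, any solution of (4.4) that is holomorphic along a loop returns to its initial value and satisfies $\oint\beta W\,d\tau\in2\pi\mathbb Z$. Letting $\beta\to0$ extends this to $\beta=0$. We draw three consequences, using solutions with $UW\ne0$.

*(i) If $\Delta\ne0$, then $A/\Delta$ and $B/\Delta$ are integers.* For $\beta=0$, the function $P=Ww$ satisfies $\dot P=-i\Delta P^2$. Hence $U$ and $W$ are constant multiples of $(\tau-\tau_0)^{-A/\Delta}$ and $(\tau-\tau_0)^{B/\Delta}$. These must be single-valued.

*(ii) If $B\ne0$, then $\dfrac{B+\Delta}{(j+1)B}$ is a nonzero integer.* From (4.4),
$$
\dot w=-iWw\big((j+1)\beta+(B+\Delta)w\big).
$$
On a solution with constant $w\ne0$ we have $W=i/(Bw(\tau-\tau_0))$. A loop around $\tau_0$ then gives $\oint W\,d\tau=-2\pi/(Bw)$.

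If $B+\Delta=0$, such a solution exists for $\beta=0$. For small $\beta\neq0$, the nearby solution would satisfy $0<|\oint\beta W\,d\tau|<2\pi$, which is impossible. So $B+\Delta\ne0$. Taking $\beta=1$ and $w=-(j+1)/(B+\Delta)$ gives the claim.

*(iii) If $A\ne0$, then $\dfrac{A-\Delta}{(k+1)A}$ is a nonzero integer.* In this case $k\ge0$. Use the same scaling with $c^{-1}=\beta\lambda^{m+2+\omega}$, and reverse $\tau$. This interchanges $(U,A,j)$ with $(W,B,k)$ in (4.4) and in the integral. The argument for (ii) applies.

Suppose that $\Delta\ne0$. If $B\neq0$, then $B/\Delta$ and $\Delta/B$ are integers and $B\ne-\Delta$, so $B=\Delta$. Thus $B\in\{0,\Delta\}$, and likewise $A\in\{0,-\Delta\}$. This gives the contradiction
$$
1=(j+1)\frac A\Delta-(k+1)\frac B\Delta\le0 .
$$

Therefore $\Delta=0$. Since $j\ge0$ and $(A,B)\neq(0,0)$, we have $B\ne0$. By (ii), $j=0$. As $0\le m-1=k\le j$, it follows that $k=0$ and $m=1$. By maximality and symmetry, no other index occurs. Finally, $\Delta=0$ says that $A=B=\bar A$.

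The assertion thus holds at all but isolated times in $(0,\delta)$, and by analyticity at all times. ∎

### 4.3 Completion of the proof of Theorem 3

By Lemma 5, the left boundary condition has the form (1.2). Lemma 2 applies, since its proof does not depend on the form of the right boundary condition.

Take a regular pair $(t_0,c)$ with $0<s<t_0<\delta$. The solutions of Lemma 2 are uniformly bounded on compact subsets of $[s,t_0)$. Hence the solution with datum $x_*$ exists on $[s,t_0)$ and satisfies (3.3) with $d=t_0-t$.

By Lemma 4, this solution is meromorphic at $t_0$. So $E$ cannot grow logarithmically, and $\ell=0$. As in section 3.2, $\alpha$ and $g$ are constant on $(0,\delta)$, and hence on $[0,T]$.

By (3.6), the residue of $i(cv-u/c)$ at $t_0$ is $\kappa(c)$. Property (L) makes it an integer for all but finitely many $c$. Thus $\kappa$ is constant, and the last paragraph of section 3.2 shows that the end is of type (I) or (II). ∎

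## 5. Conclusions and discussions

For special boundary conditions, Theorem 1 replaces the conditional representation of [6] by an RH problem that depends only on the prescribed data. Theorems 2 and 3 show that this list cannot be enlarged within the classes (1.2) and (4.1).

For example, consider the Dirichlet datum $q_{-1}=Ae^{i\sigma t}$ with $A\ne0$. If $\sigma\ne-2$, condition (3.5) fails and logarithmic singularities occur. If $\sigma=-2$ and $\nu|A|^2\ne1$, singularities occur with the continuously varying exponent (3.6).

The negative results concern linearization in the senses stated above. They are consistent with RH representations whose data come from a nonlinear equation, as in [6], and they make no claim about chaotic behaviour of physical solutions. Boundary conditions that are rational or involve several sites lie outside (4.1). Integrable examples of that kind are given in [9], and we do not classify them here.
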